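\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}^{m-1}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\TGV}{\mathrm{TGV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Sym}{Sym}

\title{The jump set under total generalised variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

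\begin{document}
\maketitle

\begin{abstract}
We prove that denoising by total generalised variation (TGV) creates no jumps and enlarges none. Let $u$ minimise $\int|u-f|^p+\TGV^k(u)$, where $f\in\BV\cap L^p$ and $1<p\le2$. Then $\Ha(J_u\setminus J_f)=0$, and $D^ju=\theta D^jf$ with $0\le\theta\le1$. This holds for every order $k$ and dimension $m$, with no boundedness assumption and no condition on the auxiliary field of TGV. It answers a question of Valkonen, which Chambolle and \L asica had settled for a smoothed functional and bounded solutions. For $p>2$ the conclusion holds if $f$ is locally bounded. We show that it can otherwise fail, already for total variation, and even if $f$ lies in every $L^q$, $q<\infty$. We also treat bounded data of unbounded variation and bounded multichannel solutions, and prove that in the plane bounded data give bounded solutions.
\end{abstract}

\section{Introduction}

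In \cite{V1,V2}, Valkonen studied the \emph{jump set containment}
\begin{equation}\label{J}\tag{J}
\Ha(J_u\setminus J_f)=0
\end{equation}
for solutions $u$ of the denoising problem
\begin{equation}\label{P}\tag{P}
\min_{u\in\BV(\Omega)}\int_\Omega\phi(u-f)\,dx+R(u),\qquad \Omega\subset\R^m .
\end{equation}
For total variation ($\TV$) and quadratic $\phi$, this property is due to Caselles, Chambolle and Novaga \cite{CCN}, who compared level sets. See also \cite{CJN} for the size of the jumps and for unbounded data. The main target of \cite{V2} was the total generalised variation of Bredies, Kunisch and Pock \cite{BKP}, which has no co-area formula. Its second-order version is
\begin{equation}\label{tgv2}
\TGV^2_{(\beta,\alpha)}(u)=\min_{w\in\BD(\Omega)}\alpha|Du-w|(\Omega)+\beta|Ew|(\Omega),
\end{equation}
where $Ew$ is the symmetrised gradient. By means of Lipschitz deformations of $u$, Valkonen obtained \eqref{J} for $\phi(t)=|t|^p$, $1<p<\infty$, and locally bounded $f\in\BV(\Omega)$, under three hypotheses on the unknowns. The solution $u$ had to be locally bounded, the optimal $w$ had to be of locally bounded variation or suitably close to such a field, and the tangential part of $w$ could not jump across $J_u$.

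Chambolle and \L asica \cite{CL} simplified and extended this method. They proved \eqref{J}, with a bound on the jumps, for regularisers that are differentiable along inner variations. Their results include multichannel images and data of unbounded variation, and require $u$ and $f$ to be locally bounded unless $\phi$ is Lipschitz. They cover a smoothed version of \eqref{tgv2}, and record the case of $\TGV$ itself as open. For $m=1$, the structure of $\TGV^2$ solutions is described in \cite{BKV,PB}.

We settle the question for $\TGV^k$ of every order. If $\phi(t)=|t|^p$ and $f\in\BV(\Omega)\cap L^p(\Omega)$, we prove that
\begin{equation}\label{intro}
D^ju=\theta D^jf\quad\text{for a Borel function }\theta:\Omega\to[0,1].
\end{equation}
This contains \eqref{J} and the bound $|u^+-u^-|\le|f^+-f^-|$. For $1<p\le2$ nothing else is assumed. For $p>2$ we assume that $f$ is locally bounded, and we show that \eqref{J} is false without this assumption when $m\ge2$.

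As in \cite{V2}, we keep the optimal $w$ fixed. We do not, however, deform $u$. Formally, the Euler--Lagrange equation is
\[
\dv z=\alpha^{-1}\phi'(u-f),\qquad z=\frac{Du-w}{|Du-w|}.
\]
We apply to it the difference operator $\delta_\tau F=F(\cdot+\tau e)-F$. The usual test functions, built from $\delta_\tau u$, would bring in $\delta_\tau w$. This need not be $O(\tau)$ in $L^1$, because Korn's inequality fails there. We build ours from
\begin{equation}\label{v}
v_\tau(x):=\delta_\tau u(x)+\int_0^\tau w(x+se)\cdot e\,ds .
\end{equation}
The integral is \emph{added}, although $w$ plays the role of $\nabla u$. With this sign the skew part of $Dw$ cancels:
\begin{equation}\label{Dv}
Dv_\tau=\delta_\tau(Du-w)+2\int_0^\tau (Ew)(\cdot+se)\,e\,ds .
\end{equation}
The first term has a good sign against $\delta_\tau z$. The second is $O(\tau)$, and is multiplied by $\delta_\tau z$, which is small on average near $J_u$. Hence jumps of $w$ on $J_u$ do no harm either.

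After the preliminaries of Section~\ref{sec:prelim}, we state the main results in Section~\ref{sec:problem} and reduce them to two estimates. These are proved in Section~\ref{sec:est}. Section~\ref{sec:reg} applies the results to $\TGV$ and its variants, and proves boundedness in the plane. The counterexample for $p>2$ is in Section~\ref{sec:counter}, and Section~\ref{sec:concl} lists what remains open.

\section{Notations and useful facts}\label{sec:prelim}

\subsection{Basic notations}

The set $\Omega\subset\R^m$ is open, $|\cdot|$ is the Euclidean or Frobenius norm, and $C$ is a constant that may change from line to line. We identify an integrable function $w$ with the measure $w\Le^m$. We fix a radial mollifier $\rho$ supported in the unit ball, and write $F^\eps:=F*\rho_\eps$.

The image $u$ takes values in $\R^n$, where $n=1$ except in Theorem~\ref{thm:vec}. For $n>1$, the fields $w$ and $z$ are $n\times m$ matrices. The operations $\dv$, $E$ and $w\cdot e$ then act on rows, and the dot product of two matrices is the Frobenius product.

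\subsection{Functions of bounded variation}

We follow \cite{AFP}. A function $F\in L^1_\loc$ has \emph{one-sided limits} $F^\pm(x)$ at $x$ with respect to a unit vector $\nu$ if the means of $|F-F^\pm(x)|$ over the half-balls
\[
B^\pm(x,r,\nu):=\{y\in B(x,r)\mid\pm(y-x)\cdot\nu>0\}
\]
tend to zero as $r\searrow0$. We then write $[F]:=F^+-F^-$. The jump set $J_F$ consists of the points where this happens for some $\nu=\nu_F$ with $[F]\ne0$. The approximate discontinuity set is $S_F$.

If $u\in\BV_\loc$, then $J_u$ is countably $\Ha$-rectifiable with normal $\nu_u$, and the jump part of $Du$ is $D^ju=[u]\otimes\nu_u\,\Ha\llcorner J_u$. For $f\in L^1_\loc$ we define the Borel set
\[
J_{u,f}:=\{x\in J_u\mid f\text{ has one-sided limits at $x$ with respect to }\nu_u(x)\}.
\]
It contains $J_u\setminus S_f$, where $[f]=0$. If $f\in\BV_\loc$, then $\Ha(J_u\setminus J_{u,f})=0$ by \cite[Theorem 3.77]{AFP}.

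Given a unit vector $e$, a ball $B$ and $y\in e^\perp$, we set $B_y:=\{t\mid y+te\in B\}$ and $F_y(t):=F(y+te)$. If $F\in\BV(B)$, then $F_y\in\BV(B_y)$ for a.e.\ $y$, and $\int_{e^\perp}|DF_y|(B_y)\,dy\le|DF|(B)$; see \cite[Section 3.11]{AFP}.

\begin{lemma}\label{lem:layer}
Let $\Gamma$ be a $C^1$ graph over an open subset of $e^\perp$, with unit normal $\nu$ such that $\nu\cdot e>0$. Suppose that $F\in L^1_\loc(\Omega)$ has one-sided limits with respect to $\nu$ at every point of a compact set $K\subset\Gamma\cap\Omega$. Then, as $\tau\searrow0$, the functions $(x,s)\mapsto F(x\pm s\tau e)$ converge to $F^\pm(x)$ in $\Ha\times\Le^1$ measure on $K\times(0,1)$.
\end{lemma}

\begin{proof}
By the theorems of Lusin and Egorov, we may assume that $F^+$ is continuous on $K$ and that the half-ball means converge uniformly on $K$. Cover $K$ by $O(\tau^{1-m})$ balls $B(x_i,\tau)$ with $x_i\in K$. As $\Gamma$ is $C^1$, the set $(K\cap B(x_i,\tau))+(0,\tau)e$ lies in $B^+(x_i,2\tau,\nu(x_i))$ up to a set of volume $o(\tau^m)$, uniformly in $i$. The integral of $\min\{1,|F(x+te)-F^+(x)|\}$ over it is therefore $o(\tau^m)$. Summing over $i$ and dividing by $\tau$ gives the claim for $F^+$. The other side is symmetric.
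\end{proof}

\subsection{Functions of bounded deformation}

A field $w\in L^1_\loc(\Omega;\R^m)$ belongs to $\BD_\loc(\Omega)$ if $Ew=(Dw+Dw^T)/2$ is a Radon measure. It belongs to $\BD(\Omega)$ if also $w\in L^1$ and $|Ew|(\Omega)<\infty$. The following standard estimates are needed only when $p>2$.

\begin{lemma}\label{lem:bd}
Let $w\in\BD_\loc(\Omega)$ and $U\Subset\Omega$. For small $\ell$ and large $\Lambda$,
\[
\|w-w^\ell\|_{L^1(U)}\le C\ell,\qquad
\|\nabla w^\ell\|_{L^1(U)}\le C|\log\ell|,\qquad
\int_U(|w|-\Lambda)_+\,dx\le C\Lambda^{-1/m}.
\]
\end{lemma}

\begin{proof}
As $\rho$ is radial, $x\rho(x)=-\nabla\tilde\rho(x)$ for some $\tilde\rho\in C_c^\infty$ supported in the unit ball. Hence $\partial_\ell\rho_\ell=\ell\Delta\tilde\rho_\ell$, and
\[
\partial_\ell w^\ell=\ell\,\tilde\rho_\ell*\Delta w=\ell\,\tilde\rho_\ell*(2\dv Ew-\nabla\operatorname{tr}Ew).
\]
Thus $\|\partial_\ell w^\ell\|_{L^1(U)}\le C$ and $\|\partial_\ell\nabla w^\ell\|_{L^1(U)}\le C/\ell$. Integration in $\ell$ gives the first two bounds. For the third, note that $|w^\ell|\le C_0\ell^{-m}$ on $U$, and choose $\ell$ with $C_0\ell^{-m}=\Lambda$. Then $(|w|-\Lambda)_+\le|w-w^\ell|$.
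\end{proof}

\section{Problem statement}\label{sec:problem}

\subsection{Admissible regularisation functionals}

\begin{definition}\label{def:adm}
A functional $R$ on $\BV(\Omega)$ is \emph{admissible} if
\begin{equation}\label{R}
R(u)=\min_{w\in L^1(\Omega;\R^{n\times m})}\alpha|Du-w|(\Omega)+\Psi(w),
\end{equation}
with the minimum attained, for some $\alpha>0$ and some $\Psi$ with values in $[0,\infty]$ that is finite only on $\BD_\loc(\Omega)$.
\end{definition}

We require neither convexity nor smoothness of $\Psi$. By a solution of \eqref{P} we mean a minimiser of finite energy. If $u$ is a solution and $w$ attains the minimum in \eqref{R}, then $w\in\BD_\loc(\Omega)$, and $u$ also solves
\begin{equation}\label{Pw}
\min_{u\in\BV(\Omega)}\int_\Omega\phi(u-f)\,dx+\alpha|Du-w|(\Omega).
\end{equation}
This is the only consequence of \eqref{P} that we use.

\subsection{Jump set containment}

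\begin{theorem}\label{thm:main}
Let $R$ be admissible, $\phi(t)=|t|^p$ with $1<p<\infty$, and $f\in L^p(\Omega)$. Suppose that either
\begin{enumerate}
\item[\rm(a)] $p\le2$ and $f\in\BV_\loc(\Omega)+L^\infty_\loc(\Omega)$, or
\item[\rm(b)] $p>2$ and $f\in L^\infty_\loc(\Omega)$.
\end{enumerate}
Then every solution $u$ of \eqref{P} satisfies
\begin{equation}\label{main}
[u]^2\le[u][f]\qquad\Ha\text{-a.e.\ on }J_{u,f}.
\end{equation}
In particular $\Ha(J_u\setminus S_f)=0$. If $f\in\BV_\loc(\Omega)$, then \eqref{J} and \eqref{intro} hold.
\end{theorem}

Under the boundedness assumptions of \cite{V2,CL}, we can allow general fidelities and several channels. The inequality below is the one that \cite{CL} obtains for differentiable regularisers.

\begin{theorem}\label{thm:vec}
Let $n\ge1$, let $R$ be admissible, and let $\phi:\R^n\to[0,\infty)$ be strictly convex and $C^1$. Suppose that $u$ solves \eqref{P} and $u,f\in L^\infty_\loc(\Omega;\R^n)$. Then
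\begin{equation}\label{mainvec}
[u]\cdot\bigl(\nabla\phi(u^+-f^+)-\nabla\phi(u^--f^-)\bigr)\le0\qquad\Ha\text{-a.e.\ on }J_{u,f}.
\end{equation}
In particular $\Ha(J_u\setminus S_f)=0$, and \eqref{J} holds if $f\in\BV_\loc$.
\end{theorem}

\begin{remark}
The main theorem of \cite{V2} concerns $p$-increasing fidelities. These satisfy $\phi(0)=0$ and $\phi(s)-\phi(t)\le C_\phi(s-t)s^{p-1}$ for all $s,t\ge0$. This makes $C_\phi s^{p-1}$ a subgradient of $\phi$ at $s$, so they are the positive multiples of $t^p$, and Theorem~\ref{thm:main} covers all of them. We do not verify the abstract comparability condition of \cite{V2}. Instead, every regulariser for which it is studied there is admissible in our sense; see Section~\ref{sec:reg}.
\end{remark}

We prove the two theorems together. Until the end of Section~\ref{sec:est}, we assume the hypotheses of one of them, fix $w$ as in \eqref{Pw}, and set
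\[
g:=\alpha^{-1}\nabla\phi(u-f),\qquad \xi:=Du-w,\qquad\mu:=|\xi| .
\]
For Theorem~\ref{thm:main} we have $u\in L^p$ and $g\in L^{p/(p-1)}$, and we take $T(s):=\tanh s$. For Theorem~\ref{thm:vec} both $u$ and $g$ are locally bounded, and we take $T(s):=s$. In either case $|T(s)|\le|s|$, and $T'$ acts as a scalar in $[0,1]$. Given a unit vector $e$, we define $v_\tau$ by \eqref{v}.

The first of our two estimates comes from the regulariser, and the second from the growth of the fidelity.

\begin{lemma}\label{lem:reg}
There is a Radon measure $\sigma\ge0$ on $\Omega$, singular with respect to $\Ha\llcorner J_u$, such that for every $e$ and every $0\le\eta\in C_c^\infty(\Omega)$,
\[
\limsup_{\tau\searrow0}\frac1\tau\int\eta\,T(v_\tau)\cdot\delta_\tau g\,dx\le\int\eta\,d\sigma .
\]
\end{lemma}

\begin{lemma}\label{lem:dom}
For every $e$ and every ball $B\Subset\Omega$ there are measures $\lambda_y\ge0$ on $B_y$, $y\in e^\perp$, such that $\lambda:=\int_{e^\perp}\lambda_y\,dy$ is a finite measure on $B$, and such that for every $\tau>0$,
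\[
|T(v_\tau)\cdot\delta_\tau g|(y+te)\le\lambda_y\bigl((t,t+\tau)\bigr)
\]
for a.e.\ $(y,t)$ with $[t,t+\tau]\subset B_y$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:vec}]
Up to an $\Ha$-null set, $J_{u,f}$ is a countable union of compact sets $K$ of the following kind: $K$ lies in a ball $B\Subset\Omega$ and in a $C^1$ graph over some $e^\perp$, and $\nu_u$ is normal to this graph on $K$. Fix such a $K$. Since \eqref{mainvec} does not depend on the orientation, we may assume $\nu_u\cdot e>0$. Put
\[
[g]:=\alpha^{-1}\bigl(\nabla\phi(u^+-f^+)-\nabla\phi(u^--f^-)\bigr),\qquad K_\tau:=K-(0,\tau)e ,
\]
and let $0\le\eta\in C_c^\infty(B)$.

We parametrise the layer $K_\tau$ by $x-s\tau e$ with $(x,s)\in K\times(0,1)$. The volume element is $\tau\,\nu_u\cdot e\,d\Ha\,ds$. Lemma~\ref{lem:layer}, applied to $u$ and $f$, shows that $\delta_\tau u\to[u](x)$ and $\delta_\tau g\to[g](x)$ in measure on $K\times(0,1)$. Also $v_\tau-\delta_\tau u\to0$ a.e., because $w_y$ is integrable for a.e.\ $y$. By Lemma~\ref{lem:dom}, the function $T(v_\tau)\cdot\delta_\tau g$ is dominated by $\lambda_y(B_y)$, where $y$ is the projection of $x$ onto $e^\perp$. This bound is integrable over $K$, so
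\[
\frac1\tau\int_{K_\tau}\eta\,T(v_\tau)\cdot\delta_\tau g\,dx\to\int_K\eta\,T([u])\cdot[g]\;\nu_u\cdot e\,d\Ha .
\]
If $x\notin K_\tau$, the open segment from $x$ to $x+\tau e$ misses $K$. Lemma~\ref{lem:dom} and Fubini's theorem therefore give
\[
\limsup_{\tau\searrow0}\frac1\tau\int_{B\setminus K_\tau}\eta\,|T(v_\tau)\cdot\delta_\tau g|\,dx\le\int_{B\setminus K}\eta\,d\lambda .
\]
Combining these with Lemma~\ref{lem:reg}, we obtain the inequality of measures
\[
T([u])\cdot[g]\;(\nu_u\cdot e)\,\Ha\llcorner K\le\sigma+\lambda\llcorner(B\setminus K)\qquad\text{on }B.
\]
The right-hand side is singular with respect to $\Ha\llcorner K$. Hence $T([u])\cdot[g]\le0$ a.e.\ on $K$. As $T([u])$ is a positive multiple of $[u]$, this is \eqref{mainvec}.

If $[f](x)=0$ at a point of $J_{u,f}$, strict monotonicity of $\nabla\phi$ gives $[u]\cdot[g]>0$ there. So $[f]\ne0$ a.e.\ on $J_{u,f}$, which proves both containments. For $n=1$, the sign of $[g]$ is that of $[u]-[f]$, and \eqref{main} follows. Finally, if $f\in\BV_\loc$, then \eqref{intro} holds with $\theta=[u]/[f]$ a.e.\ on $J_u$ and $\theta=0$ elsewhere.
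\end{proof}

\section{Estimates for a fixed auxiliary field}\label{sec:est}

\subsection{The calibration}

The next lemma is the Euler--Lagrange equation of \eqref{Pw}. Its second identity says that $z\cdot\xi=|\xi|$ in the sense of Anzellotti's pairing \cite{Anz}. We include a short proof.

\begin{lemma}\label{lem:cal}
There is a field $z$ on $\Omega$ with $|z|\le1$ a.e.\ and $\dv z=g$, such that
\begin{equation}\label{cal}
\int\chi\,d\mu=-\int\chi\,u\cdot g+z\cdot(u\otimes\nabla\chi+\chi w)\,dx,\qquad\chi\in C_c^\infty(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\Omega;\R^n)$ and $\chi\in C_c^\infty(\Omega)$, let $L(\varphi,\chi):=\nabla\varphi+u\otimes\nabla\chi+\chi w$. Then
\[
D\bigl(u+s(\varphi+\chi u)\bigr)-w=(1+s\chi)\xi+sL(\varphi,\chi).
\]
We use this competitor in \eqref{Pw} and let $s\searrow0$. This gives
\[
-\int g\cdot(\varphi+\chi u)\,dx-\int\chi\,d\mu\le\|L(\varphi,\chi)\|_{L^1}.
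\]
The left-hand side is linear in $(\varphi,\chi)$. By the Hahn--Banach theorem it equals $\int z\cdot L(\varphi,\chi)\,dx$ for some $z$ with $\|z\|_{L^\infty}\le1$. Taking $\chi=0$ and $\varphi=0$ in turn gives the two identities.
\end{proof}

Where $|z|\le1$ is saturated, weak information on $z$ becomes strong. This principle also underlies the trace results for $\TV$ in \cite{CGN,LS}. We need an averaged form of it that holds for kernels of any shape.

\begin{lemma}\label{lem:ker}
Let $\kappa_i$ be smooth probability densities supported in $B(0,r_i)$, where $r_i\to0$, and let $h_i\to0$ in $\R^m$.
\begin{enumerate}
\item[\rm(i)] The non-negative functions $|\xi*\kappa_i|-z\cdot(\xi*\kappa_i)$ tend to zero in $L^1_\loc(\Omega)$.
\item[\rm(ii)] Let $\omega\ge0$ be a Radon measure, and $\omega^\perp$ its singular part with respect to $\mu+\Le^m$. Then for $0\le\eta\in C_c(\Omega)$,
\[
\limsup_{i\to\infty}\int\eta(x)\,|z(x+h_i)-z(x)|\,(\omega*\kappa_i)(x)\,dx\le2\int\eta\,d\omega^\perp .
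\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\le\chi\in C_c^\infty(\Omega)$. Integration by parts gives
\[
\int\chi\,z\cdot(\xi*\kappa_i)\,dx=-\int\chi\,(u*\kappa_i)\cdot g+z\cdot\bigl((u*\kappa_i)\otimes\nabla\chi+\chi\,(w*\kappa_i)\bigr)\,dx .
\]
By \eqref{cal} this tends to $\int\chi\,d\mu$, and so does $\int\chi\,(\mu*\kappa_i)\,dx$. Hence
\begin{equation}\label{defect}
\int\chi\,\bigl(\mu*\kappa_i-z\cdot(\xi*\kappa_i)\bigr)\,dx\to0 .
\end{equation}
Since $|\xi*\kappa_i|\le\mu*\kappa_i$, this proves (i).

Write $\xi=\zeta\mu$ with $|\zeta|=1$. As $|z(x)-\zeta(y)|^2\le2(1-z(x)\cdot\zeta(y))$, it follows from \eqref{defect} that
\[
\iint\chi(x)\,|z(x)-\zeta(y)|^2\,\kappa_i(x-y)\,d\mu(y)\,dx\to0 .
\]
The kernels $\kappa_i(\cdot-h_i)$ also satisfy our assumptions, so the same holds with $z(x+h_i)$ in place of $z(x)$. The triangle and Cauchy--Schwarz inequalities now give (ii) for $\omega=\mu$. For $\omega=\Le^m$ it follows from the continuity of translations in $L^1_\loc$.

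In general, write $\omega=a(\mu+\Le^m)+\omega^\perp$. Then
\[
\omega\le N(\mu+\Le^m)+(a-N)_+(\mu+\Le^m)+\omega^\perp .
\]
The first term contributes nothing in the limit. For the others we use $|z(x+h_i)-z(x)|\le2$, and then let $N\to\infty$.
\end{proof}

We write $d^\eps:=|\xi^\eps|-z\cdot\xi^\eps$. By (i), $d^\eps\to0$ in $L^1_\loc(\Omega)$.

\subsection{The difference estimate}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Let $\kappa_{\tau,\eps}(x):=\tau^{-1}\int_0^\tau\rho_\eps(x+se)\,ds$. We have $\nabla u^\eps=\xi^\eps+w^\eps$ and
\[
\partial_ew^\eps+\nabla(w^\eps\cdot e)=2(Ew^\eps)e .
\]
Therefore $v_\tau^\eps$ satisfies the mollified form of \eqref{Dv}. Also $v_\tau^\eps=\int_0^\tau(\partial_eu^\eps+w^\eps\cdot e)(\cdot+se)\,ds$. It follows that
\begin{equation}\label{vbounds}
|\nabla v_\tau^\eps-\delta_\tau\xi^\eps|\le2\tau\,|Ew|*\kappa_{\tau,\eps},\qquad
|v_\tau^\eps|\le\tau\,(\mu+2|w|)*\kappa_{\tau,\eps}.
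\end{equation}
On expanding the product and using $|z|\le1$ in the two mixed terms, we also find
\begin{equation}\label{mono}
-\delta_\tau z\cdot\delta_\tau\xi^\eps\le d^\eps+d^\eps(\cdot+\tau e).
\end{equation}

We test $\dv\delta_\tau z=\delta_\tau g$ with $\eta T(v_\tau^\eps)$:
\[
\int\eta\,T(v^\eps_\tau)\cdot\delta_\tau g\,dx
=-\int\eta\,T'(v_\tau^\eps)\,\delta_\tau z\cdot\nabla v_\tau^\eps\,dx-\int\delta_\tau z\cdot\bigl(T(v_\tau^\eps)\otimes\nabla\eta\bigr)\,dx .
\]
By \eqref{vbounds}, \eqref{mono} and the properties of $T$, this gives
\begin{align*}
\frac1\tau\int\eta\,T(v_\tau^\eps)\cdot\delta_\tau g\,dx
\le{}&\frac1\tau\int\eta\,\bigl(d^\eps+d^\eps(\cdot+\tau e)\bigr)\,dx
+2\int\eta\,|\delta_\tau z|\,\bigl(|Ew|*\kappa_{\tau,\eps}\bigr)\,dx\\
&+\int|\nabla\eta|\,|\delta_\tau z|\,\bigl((\mu+2|w|)*\kappa_{\tau,\eps}\bigr)\,dx .
\end{align*}

Fix $\tau$ and let $\eps\searrow0$. The first term on the right tends to zero. The left-hand side tends to the same expression with $v_\tau$, because $v_\tau^\eps\to v_\tau$ in $L^1_\loc$ and either $T$ or $g$ is locally bounded. We choose $\eps=\eps(\tau)\le\tau$ so that both errors are at most $\tau$.

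Now let $\tau\searrow0$, and apply Lemma~\ref{lem:ker}(ii) to the kernels $\kappa_{\tau,\eps(\tau)}$. The last term tends to zero, and the middle one has upper limit at most $4\int\eta\,d|Ew|^\perp$. We take $\sigma:=4|Ew|^\perp$. This measure is singular with respect to $\mu$, and $\mu\ge|D^ju|$. Hence it is singular with respect to $\Ha\llcorner J_u$.
\end{proof}

\subsection{Large values of the solution}

Put $b(s):=|s|^{p-2}s$, so that $g=(p/\alpha)\,b(u-f)$ in Theorem~\ref{thm:main}. When $p>2$, the function $b$ is not uniformly continuous, and we have to control the set where $u$ is large. The next lemma replaces the boundedness of $u$ assumed in \cite{V2,CL}.

\begin{lemma}\label{lem:large}
In case {\rm(b)} of Theorem~\ref{thm:main}, we have $b(u)\in\BV_\loc(\Omega)$ and $|u|^{p-2}w\in L^1_\loc(\Omega;\R^m)$.
\end{lemma}

\begin{proof}
Fix $0\le\eta\in C_c^\infty(\Omega)$ and an open set $U\Subset\Omega$ containing its support. Let $t\ge\|f\|_{L^\infty(U)}$ be large, and put $G_t(s):=\min\{1,(s-t)_+/t\}$. On $U$ we have $gG_t(u)\ge0$, and $g\ge(p/\alpha)t^{p-1}$ where $u\ge2t$. The constants below do not depend on $t$.

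We first estimate $w$ where $u$ is large. Let $\Lambda:=t^{m(p-1)}$, let $\bar w:=w*\rho_{1/\Lambda}$, and let $W$ be the pointwise projection of $\bar w$ onto the closed ball of radius $\Lambda$. Lemma~\ref{lem:bd} gives
\begin{equation}\label{W}
\|W\|_{W^{1,1}(U)}\le C\log t,\qquad\Lambda\|w-\bar w\|_{L^1(U)}\le C,\qquad\|w-W\|_{L^1(U)}\le Ct^{1-p}.
\end{equation}
Consider the field $Y:=|W|z+W$. It satisfies
\[
\dv Y=|W|g+z\cdot\nabla|W|+\dv W,\qquad|Y|\le2|W|,\qquad Y\cdot\bar w\ge0,\qquad Y\cdot\xi^\eps\ge-|W|d^\eps .
\]
Writing $\nabla u^\eps=\xi^\eps+\bar w+(w^\eps-\bar w)$, we deduce that
\[
Y\cdot\nabla u^\eps\ge-\Lambda d^\eps-2\Lambda|w^\eps-\bar w| .
\]
We test the equation for $\dv Y$ with $\eta G_t(u^\eps)$, use $0\le G_t'\le1/t$, and let $\eps\searrow0$. This yields
\[
\int\eta\,G_t(u)\,|W|\,g\,dx\le C\|W\|_{W^{1,1}(U)}+\frac{C\Lambda}{t}\|w-\bar w\|_{L^1(U)}\le C\log t .
\]
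The lower bound on $g$ and the last estimate in \eqref{W} now give
\begin{equation}\label{tail}
\int_{\{u\ge2t\}}\eta\,|w|\,dx\le Ct^{1-p}\log t .
\end{equation}

Next we estimate the variation of $G_t(u)$. We have
\[
|\nabla u^\eps|\le|\xi^\eps|+|w^\eps|\le z\cdot\nabla u^\eps+d^\eps+2|w^\eps| .
\]
Multiply by $\eta G_t'(u^\eps)$, integrate the first term by parts, and let $\eps\searrow0$. By lower semicontinuity and $gG_t(u)\ge0$,
\begin{equation}\label{tailvar}
\int\eta\,d|DG_t(u)|\le\frac2t\int_{\{u\ge t\}}\eta\,|w|\,dx+\int_{\{u>t\}}|\nabla\eta|\,dx\le Ct^{-p}\log t .
\end{equation}
The last step uses \eqref{tail} and $u\in L^p$.

Let $t_j:=2^jt_0$ with $t_0$ large. Then
\[
b(\max\{u,t_0\})-b(t_0)=\sum_{j\ge0}\Bigl(b\bigl(t_j+t_jG_{t_j}(u)\bigr)-b(t_j)\Bigr),
\]
and the $j$th term is a $Ct_j^{p-1}$-Lipschitz function of $G_{t_j}(u)$. By \eqref{tailvar}, the $\eta$-weighted variation of the sum is at most $C\sum_jt_j^{-1}\log t_j<\infty$. By \eqref{tail}, the same series bounds $\int_{\{u\ge t_0\}}\eta\,u^{p-2}|w|\,dx$.

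Large negative values are treated by changing the signs of $u$, $f$, $w$ and $z$. On $[-t_0,t_0]$ the function $b$ is Lipschitz. This proves both claims.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dom}]
We work on a line on which all the slices below have finite variation or integral. Let $I:=(t,t+\tau)$, with endpoints at which the slices of the $\BV$ functions involved are continuous. Put $\lambda^0_y:=|Du_y|+|w_y|\Le^1$. Then $|v_\tau|$ and $|\delta_\tau u|$ are at most $\lambda_y^0(I)$.

In Theorem~\ref{thm:vec}, $g$ is bounded on $B$, and we take $\lambda_y:=C\lambda_y^0$.

In case (a) of Theorem~\ref{thm:main}, write $f=f_0+f_1$ with $f_0\in\BV(B)$ and $f_1\in L^\infty(B)$. For $p\le2$ we have $|b(r)-b(s)|\le C(1+|r-s|)$. Hence
\[
|\delta_\tau g|\le C(1+|\delta_\tau u|+|\delta_\tau f_0|).
\]
Since $|T(v_\tau)|\le\min\{1,|v_\tau|\}$, we may take $\lambda_y:=C(\lambda_y^0+|D(f_0)_y|)$.

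In case (b), let $\gamma(s):=1+|s|^{p-2}$. As $f$ is bounded on $B$, we have $|b(u-f)-b(u)|\le C\gamma(u)$ there. For all real $r$ and $s$,
\[
\gamma(r)\le2\gamma(s)+|b(r)-b(s)|,\qquad
\min\{\gamma(r),\gamma(s)\}\,|r-s|\le|r-s|+|b(r)-b(s)| .
\]
With $\gamma_I:=\operatorname{ess\,inf}_I\gamma(u_y)$, these two inequalities give, respectively,
\[
|\delta_\tau g|\le C\bigl(|Db(u)_y|(I)+\gamma_I\bigr),\qquad
\gamma_I|v_\tau|\le|Du_y|(I)+|Db(u)_y|(I)+\int_I\gamma(u_y)|w_y|\,ds .
\]
Using $|T(v_\tau)|\le\min\{1,|v_\tau|\}$ again, we may take
\[
\lambda_y:=C\bigl(|Du_y|+|Db(u)_y|+\gamma(u_y)|w_y|\Le^1\bigr).
\]
The measure $\lambda$ is finite by Lemma~\ref{lem:large}.
\end{proof}

\section{Higher-order regularisers}\label{sec:reg}

In this section and the next, $\Omega$ is a bounded connected Lipschitz domain.

\subsection{Total generalised variation}

For $k\ge1$ and positive weights $\vec\alpha=(\alpha_0,\dots,\alpha_{k-1})$, the definition in \cite{BKP} is
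\begin{equation}\label{dual}
\TGV^k_{\vec\alpha}(u):=\sup\Bigl\{\int_\Omega u\dv^kQ\,dx\Bigm|Q\in C_c^k(\Omega;\Sym^k(\R^m)),\ \|\dv^lQ\|_\infty\le\alpha_l\text{ for }0\le l<k\Bigr\}.
\end{equation}
By \cite{BV11} for $k=2$, and \cite{BH} in general, this is finite for $u\in L^1(\Omega)$ exactly when $u\in\BV(\Omega)$, and then
\begin{equation}\label{cascade}
\TGV^k_{\vec\alpha}(u)=\min\sum_{l=1}^k\alpha_{k-l}|Ew_{l-1}-w_l|(\Omega).
\end{equation}
Here $w_0=u$ and $w_k=0$. The minimum is attained, and runs over symmetric $l$-tensor fields $w_l$ of bounded deformation, $0<l<k$.

\begin{corollary}\label{cor:tgv}
Let $k\ge1$, $1<p<\infty$ and $f\in\BV(\Omega)\cap L^p(\Omega)$. If $p>2$, assume also that $f\in L^\infty_\loc(\Omega)$. Then the minimiser $u$ of $\int_\Omega|u-f|^p\,dx+\TGV^k_{\vec\alpha}(u)$ satisfies $\Ha(J_u\setminus J_f)=0$ and $D^ju=\theta D^jf$ with $0\le\theta\le1$.
\end{corollary}

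\begin{proof}
The minimiser exists by the direct method in $L^p$, and is unique by strict convexity. For $k\ge2$ and $w_1\in\BD(\Omega)$, let $\Psi(w_1)$ be the infimum over $w_2,\dots,w_{k-1}$ of the terms with $l\ge2$ in \eqref{cascade}. Let $\Psi=\infty$ outside $\BD(\Omega)$. For $k=1$, let $\Psi(0)=0$ and $\Psi=\infty$ elsewhere. Then \eqref{R} holds with $\alpha=\alpha_{k-1}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Variants}

The other regularisers of \cite{V2} are admissible as well. Non-symmetric $\TGV^2$ has $\Psi(w)=\beta|Dw|(\Omega)$. Infimal convolution $\TV$ has the same $\Psi$, restricted to gradients. The $L^q$ variants have $\Psi(w)=\beta\|Ew\|_{L^q}$ on $W_0^{1,q}$. The multichannel version of \eqref{tgv2} is also admissible, so Theorem~\ref{thm:vec} applies to it. In each case the minimum in \eqref{R} is attained, because minimising sequences are bounded in $\BD(\Omega)$ and $\Psi$ is lower semicontinuous in $L^1$.

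\subsection{Boundedness in the plane}

Valkonen \cite{V2} also asked whether solutions are locally bounded. In the plane, Bredies, Iglesias and Mercier \cite{BIM} obtained bounds for infimal convolution $\TV$, but not for $\TGV$. The next result answers the question for $m=2$. With Theorem~\ref{thm:vec}, it extends \eqref{J} in the plane to all strictly convex $C^1$ fidelities minimal at $0$, for bounded scalar data in $\BV(\Omega)$.

\begin{proposition}
Let $m=2$, $n=1$ and $f\in L^\infty(\Omega)$, and let $\phi:\R\to[0,\infty)$ be convex and minimal at $0$. Then every solution of \eqref{P} with $R=\TGV^k_{\vec\alpha}$ belongs to $L^\infty(\Omega)$.
\end{proposition}

\begin{proof}
The solution $u$ solves \eqref{Pw} for some $w\in\BD(\Omega)$. The extension of $w$ by zero lies in $\BD(\R^2)$ by the trace theorem \cite{Bab}. Spector and Van Schaftingen \cite[Theorem 1]{SVS} proved that $\|\varphi\|_{L^{2,1}}\le C\|E\varphi\|_{L^1}$ for $\varphi\in C_c^\infty(\R^2;\R^2)$. By mollification, the decreasing rearrangement $w^*$ of $|w|$ thus satisfies $\int_0^\infty r^{-1/2}w^*(r)\,dr<\infty$.

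For $\|f\|_\infty\le s\le t$, let $u_{s,t}:=\min\{(u-s)_+,t-s\}$. Replacing $u$ by $u-u_{s,t}$ does not increase the fidelity. By minimality and the chain rule,
\[
0\le|D(u-u_{s,t})-w|(\Omega)-|Du-w|(\Omega)\le-|Du_{s,t}|(\Omega)+2\int_{\{u>s\}}|w|\,dx .
\]
Suppose that $u$ is not bounded above. Choose $t_j\nearrow\infty$ with $\Le^2(\{u>t_j\})\le2^{-j}\le\Le^2(\{u\ge t_j\})$. For large $j$, the function $u_{t_j,t_{j+1}}$ vanishes on half of $\Omega$, and the Sobolev--Poincar\'e inequality gives
\[
(t_{j+1}-t_j)\,2^{-(j+1)/2}\le C\int_0^{2^{-j}}w^*(r)\,dr .
\]
Hence $\sum_j(t_{j+1}-t_j)\le C\int_0^\infty r^{-1/2}w^*(r)\,dr<\infty$, a contradiction. The lower bound is symmetric.
\end{proof}

\section{Failure for unbounded data when $p>2$}\label{sec:counter}

The distinction between cases (a) and (b) of Theorem~\ref{thm:main} cannot be removed. For $p>2$, small spikes in the data can exert a large force at little cost in variation. We use them to sustain a jump that the data do not have.

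\begin{theorem}\label{thm:counter}
Let $m\ge2$, $2<p<\infty$ and $k\ge1$, and let $\vec\alpha$ be any positive weights. There is an $f\in\BV(\Omega)\cap\bigcap_{q<\infty}L^q(\Omega)$ such that the minimiser $u$ of $\int_\Omega|u-f|^p\,dx+\TGV^k_{\vec\alpha}(u)$ is bounded and satisfies
\[
\Ha(J_u)>0,\qquad\Ha(J_u\cap J_f)=0 .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: a calibration of the unit ball.} Let
\[
z_*(x):=\begin{cases}-x,&|x|<1,\\-(2|x|^{-m}-1)x,&1\le|x|<2^{1/m},\\0,&\text{otherwise}.\end{cases}
\]
This field is Lipschitz, $|z_*|\le1$, and its divergence in the three regions is $-m$, $m$ and $0$.

Let $\vartheta$ be the polar angle in the $(x_1,x_2)$-plane, and let $X:=x_1e_2-x_2e_1$, so that $X\cdot\nabla=\partial_\vartheta$. For $j\ge2$ put
\[
A_j:=\{2^{-j-1}<1-|x|<2^{-j}\},\qquad\eps_j:=j^{-2(p-1)/(p-2)},\qquad N_j:=\lceil6\pi m\,2^{(j+1)/2}\rceil .
\]
Let $s_j(\vartheta)$ be the sawtooth function of period $2\pi/N_j$ that rises from $0$ with slope $3m$ over the fraction $1-\eps_j$ of a period, and returns linearly to $0$ over the rest. Then $s_j^2\le2^{-j-1}\le1-|x|$ on $A_j$. Define
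\[
z_0:=z_*+\sum_{j\ge2}\chi_{A_j}\,s_j(\vartheta)\,X .
\]
As $X\perp x$ and $|X|\le|x|$, we have $|z_0|^2\le|x|^2(2-|x|)\le1$ on each $A_j$. So $|z_0|\le1$ everywhere.

The shells $A_j$ are rotation invariant, so the $j$th term of the sum has divergence $\chi_{A_j}s_j'(\vartheta)$. Let $H_j\subset A_j$ be the set where $s_j'<0$. Then
\[
g_0:=\dv z_0=g_*-3m\sum_{j\ge2}\eps_j^{-1}\chi_{H_j},
\]
where $g_*=2m$ for $3/4<|x|<1$, and $g_*=\dv z_*$ elsewhere. The set $H_j$ consists of $N_j$ sectors of the shell, so
\begin{equation}\label{H}
\Le^m(H_j)\le C2^{-j}\eps_j,\qquad\Per(H_j)\le C(\eps_j+N_j2^{-j})\le C\eps_j .
\end{equation}

\emph{Step 2: the data.} Let $\psi(s):=|s|^{1/(p-1)}\operatorname{sign}s$ be the inverse of $b$, and set
\[
u_0:=\bigl(\psi(2m)-\psi(m)\bigr)\chi_{B(0,1)},\qquad f_0:=u_0-\psi(g_0).
\]
Then
\[
f_0=u_0-\psi(g_*)+\sum_{j\ge2}c_j\chi_{H_j},\qquad0<c_j\le C\eps_j^{-1/(p-1)} .
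\]
By \eqref{H}, $\sum_jc_j\Per(H_j)\le C\sum_jj^{-2}<\infty$, and $\sum_jc_j^q\Le^m(H_j)<\infty$ for every $q<\infty$. Thus $f_0$ lies in $\BV(\R^m)$ and in every $L^q$, $q<\infty$.

The function $u_0-\psi(g_*)$ equals $-\psi(m)$ on both sides of the unit sphere. Each $H_j$ is at positive distance from the sphere, and the series converges in the $\BV$ norm. Hence $|Df_0|(\partial B(0,1))=0$. Finally, each $s_j'$ has mean zero, so $\int_{B(0,1)}g_0\,dx=-m\Le^m(B(0,1))=-\Ha(\partial B(0,1))$. In summary,
\begin{equation}\label{block}
b(u_0-f_0)=g_0,\qquad-\int g_0u_0\,dx=|Du_0|(\R^m),\qquad\Ha(J_{u_0}\cap J_{f_0})=0 .
\end{equation}

\emph{Step 3: arbitrary order and weights.} Let $S_iF:=F(\cdot-4e_i)$, and let
\[
P:=\prod_{i=1}^m\prod_{j=0}^{k-2}\bigl(I-S_i^{2^j}\bigr),
\]
with $P=I$ if $k=1$. This is a sum of distinct translations by vectors in $4\mathbb Z^m$, with coefficients $\pm1$. The functions $z_0$, $g_0$, $u_0$ and $f_0$ are supported in $B(0,2)$, so their translates have disjoint supports. As $b$ is odd, $|Pz_0|\le1$ and \eqref{block} holds for $Pu_0$, $Pf_0$ and $Pg_0$.

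For any $N$ we have $(I-S_i^N)F=\partial_i\int_0^{4N}F(\cdot-se_i)\,ds$. The $i$th component of $Pz_0$ is therefore $\partial_i^{k-1}Z_i$, where $Z_i$ has compact support and $\partial_i^lZ_i$ is bounded for $0\le l<k$. Fix $x_0\in\Omega$. For small $r>0$, write $\hat x:=(x-x_0)/r$ and $\alpha:=\alpha_{k-1}$, and define the symmetric tensor field
\[
Q(x):=\alpha r^{k-1}\sum_{i=1}^mZ_i(\hat x)\,e_i^{\otimes k}.
\]
Then $\dv^{k-1}Q=\alpha(Pz_0)(\hat x)$, and $\|\dv^lQ\|_\infty=O(r)$ for $l<k-1$. For small $r$, the field $Q$ thus has compact support in $\Omega$ and obeys all the bounds in \eqref{dual}.

Put $A:=(\alpha/(pr))^{1/(p-1)}$, and define $u(x):=A(Pu_0)(\hat x)$ and $f(x):=A(Pf_0)(\hat x)$. By \eqref{block}, the function $\hat g:=\dv^kQ=(\alpha/r)(Pg_0)(\hat x)$ satisfies
\[
\hat g=p\,b(u-f),\qquad-\int_\Omega\hat gu\,dx=\alpha|Du|(\Omega)\ge\TGV^k_{\vec\alpha}(u).
\]
Using mollifications of $-Q$ in \eqref{dual}, we also get $\TGV_{\vec\alpha}^k(u')\ge-\int_\Omega\hat gu'\,dx$ for every $u'\in L^p(\Omega)$. So $-\hat g$ is a subgradient of $\TGV^k_{\vec\alpha}$ at $u$, while $\hat g$ is the derivative of the fidelity at $u$. Hence $u$ is the minimiser. Its jump set is a finite union of spheres, and $\Ha(J_u\cap J_f)=0$ by \eqref{block}.
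\end{proof}

\begin{remark}
For any $p>1$ and $c>0$, Step 3 also applies to $z_*$ in place of $z_0$, with $u_0=c\chi_{B(0,1)}$ and $f_0=u_0-\psi(\dv z_*)$. The data are then bounded, and $[u]/[f]=c/(c+2\psi(m))$ on $J_u$. So the bound $\theta\le1$ in \eqref{intro} cannot be lowered.
\end{remark}

\section{Conclusion}\label{sec:concl}

For the fidelities $|t|^p$, $1<p<\infty$, jump set containment for $\TGV^k$ is now decided in terms of the data alone. It holds for all $f\in\BV\cap L^p$ when $p\le2$. When $p>2$, it holds for locally bounded $f$ and can fail otherwise if $m\ge2$. The proof uses nothing about the higher-order terms except that they keep $w$ in $\BD_\loc$.

We have not answered three questions. The first is whether bounded data give locally bounded $\TGV$ solutions when $m\ge3$, although \eqref{J} no longer depends on this. The second is whether boundedness can be removed from Theorem~\ref{thm:vec} for several channels and quadratic fidelity. The third is whether the Cantor parts satisfy $|D^cu|\le|D^cf|$ when $m\ge2$.

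\end{document}
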